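\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\us}{u^\star}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\title{Finitely many entropies and sharp stability\\ for vortex vector fields}
\author{Claude}
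\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bochard and Ignat proved that a unit vector field in dimension $N\geq3$ which solves a kinetic equation in every direction is a constant or a vortex. We show that five moments of this equation suffice in every dimension, and that three suffice when $4$ divides $N$. These moments are the productions of cubic entropies. Their $W^{-1,p}$ norm is comparable to the $L^p$ distance to the constants and vortices exactly when $1<p<\infty$ and $p\neq N$. For $p=N$ we find the optimal logarithmic correction.
\end{abstract}

\section{Introduction}

We study the vortex $\us(x)=x/|x|$ in $\R^N$ and the family $\V$ formed by the fields $\pm\us(\cdot-P)$, $P\in\R^N$, and the constant unit fields. Equivalently,
$$\V=\Big\{v_\ell:=\frac{\ell}{|\ell|}\,:\,\ell\in\Ll\setminus\{0\}\Big\},\qquad
\Ll=\{x\mapsto\lambda x+b\,:\,\lambda\in\R,\ b\in\R^N\}.$$
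For a measurable $u:\Omega\subset\R^N\to\Ss^{N-1}$ and $\xi\in\Ss^{N-1}$, let $\chi(\cdot,\xi)$ be the indicator function of $\{u\cdot\xi>0\}$. Write $\curl Y=(\partial_iY_j-\partial_jY_i)_{i,j}$. The elements of $\V$ satisfy the \emph{kinetic formulation}
\begin{equation}\label{kin}
\curl\big(\xi\,\chi(\cdot,\xi)\big)=0\quad\text{in }\D'(\Omega)\quad\text{for every }\xi\in\Ss^{N-1},
\end{equation}
which says that $\chi(\cdot,\xi)$ has no derivative in the directions orthogonal to $\xi$. We ask how much of \eqref{kin} is needed to recognize $\V$, and how close $u$ is to $\V$ when \eqref{kin} holds only approximately.

\subsection{Entropies in dimension $N=2$}

Jabin, Otto and Perthame \cite{JOP} proved that planar solutions of \eqref{kin} are locally Lipschitz away from a locally finite set of vortices; see \cite{BP} for other norms. In the plane, \eqref{kin} expresses the vanishing of all the entropy productions of \cite{DKMO}. Lorent and Peng \cite{LP} showed that, for solutions of the eikonal equation, the two cubic entropies of Jin and Kohn \cite{JK} suffice. Lamy, Lorent and Peng \cite{LLP} then removed the eikonal equation from the hypotheses. They also proposed to bound the distance to the exact solutions by a power of the entropy production. Stability estimates for the planar vortex under a boundary condition were proved by Lamy and Marconi \cite{LM}.

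\subsection{Entropies in dimension $N\geq3$}

In higher dimensions our starting point is the following result.

\begin{thm}[Bochard--Ignat \cite{BI}]\label{thm:BI}
Let $N\geq3$ and let $\Omega\subset\R^N$ be open and connected. Every measurable $u:\Omega\to\Ss^{N-1}$ satisfying \eqref{kin} coincides a.e.\ with an element of $\V$.
\end{thm}

Its proof compares $\chi(\cdot,\xi)$ at the two ends of a segment orthogonal to $\xi$, so it uses a continuum of exact equations. We are not aware of an earlier finite or quantitative version.

\begin{df}[Entropy]
An entropy is a map $\nabla F:\Ss^{N-1}\to\R^N$, where $F$ is smooth and positively $1$-homogeneous on $\R^N\setminus\{0\}$. Its production is $\curl[\nabla F(u)]$. The cubic entropy of a symmetric matrix $A\in\Sym_N$ is
$$\Phi_A(z)=\nabla F_A(z)=Az-\tfrac12(Az\cdot z)z,\qquad F_A(z)=\frac{Az\cdot z}{2|z|}.$$
\end{df}

All productions vanish on $\V$, because $\nabla F(v_\ell)=\nabla F(\ell)$ is a gradient. For $N=2$ and traceless $A$ one recovers the Jin--Kohn entropies, up to normalization.

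Cubic entropies are moments of $\chi$. Let $V$ be the volume of the unit ball of $\R^{N-1}$. The integrals over $\Ss^{N-1}$ of $(\xi_N)_+$, $(\xi_N)_+^3$ and $\xi_1^2(\xi_N)_+$ equal $V$, $\frac{2V}{N+1}$ and $\frac V{N+1}$. Hence $2VF_A(z)=\int((N+1)A\xi\cdot\xi-\tr A)(z\cdot\xi)_+\,d\xi$, and differentiation in $z$ gives
\begin{equation}\label{moment}
\Phi_A(u(x))=\frac1{2V}\int_{\Ss^{N-1}}\big((N+1)A\xi\cdot\xi-\tr A\big)\,\xi\,\chi(x,\xi)\,d\xi .
\end{equation}
In particular, \eqref{kin} implies $\curl\Phi_A(u)=0$ for every $A$.

\section{Main results}

From now on $N\geq3$. We set $k=3$ if $4$ divides $N$, and $k=5$ otherwise.

\begin{thm}[Rigidity]\label{thm:rig}
There exist $A_1,\dots,A_k\in\Sym_N$ with the following property. If $\Omega\subset\R^N$ is open and connected, and $u:\Omega\to\Ss^{N-1}$ is measurable with
$$\curl\Phi_{A_j}(u)=0\quad\text{in }\D'(\Omega),\qquad j=1,\dots,k,$$
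then $u$ coincides a.e.\ with an element of $\V$.
\end{thm}

We assume neither regularity of $u$ nor $\curl u=0$. By \eqref{moment}, Theorem~\ref{thm:rig} contains Theorem~\ref{thm:BI}. The $A_j$ can be taken to be almost any small perturbation of the explicit matrices of Lemma~\ref{lem:H1}.

For $1\leq p\leq\infty$ let $\|T\|_{W^{-1,p}(\Omega)}=\inf\{\|G\|_{L^p(\Omega)}:T=\dv G\}$; for $1<p<\infty$ this is the usual dual norm. Put
$$\D_p(u)=\sum_{j=1}^k\|\curl\Phi_{A_j}(u)\|_{W^{-1,p}(\Omega)},\qquad
d_p(u)=\inf_{v\in\V}\|u-v\|_{L^p(\Omega)}.$$
Since the productions vanish on $\V$, one always has $\D_p(u)\leq Cd_p(u)$. Our main result is the converse.

\begin{thm}[Stability]\label{thm:stab}
The matrices of Theorem~\ref{thm:rig} can be chosen so that the following holds. Let $\Omega\subset\R^N$ be a bounded connected Lipschitz domain and $1<p<\infty$. There is $C=C(\Omega,p)$ such that every measurable $u:\Omega\to\Ss^{N-1}$ satisfies
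\begin{align}
d_p(u)&\leq C\,\D_p(u)&&\text{if }p\neq N,\label{stab}\\
d_N(u)&\leq C\,\D_N(u)\log\big(2+1/\D_N(u)\big)&&\text{if }p=N.\label{stablog}
\end{align}
\end{thm}

As $\Phi_A$ is linear in $A$, both theorems also hold with any basis of $\Sym_N$ in place of $A_1,\dots,A_k$. By \eqref{moment}, one may also replace $\D_p(u)$ by $\int\|\curl(\xi\chi(\cdot,\xi))\|_{W^{-1,p}(\Omega)}\,d\xi$. When the productions are measures, we obtain an inequality of Sobolev type.

\begin{cor}\label{cor:meas}
In the setting of Theorem~\ref{thm:stab}, if the $k$ productions are finite measures, then
$$d_{N/(N-1)}(u)\leq C\sum_{j=1}^k|\curl\Phi_{A_j}(u)|(\Omega).$$
\end{cor}

\begin{thm}[Optimality]\label{thm:opt}
Let $\Omega$ be as in Theorem~\ref{thm:stab}.
\begin{enumerate}
\item[(i)] Estimate \eqref{stab} is false for $p\in\{1,N,\infty\}$. Moreover, there are fields with $0<\D_N(u)\to0$ for which the two sides of \eqref{stablog} are comparable.
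\item[(ii)] No two entropies, cubic or not, give \eqref{stab} for any $p$. If $N$ is even, no two entropies give the conclusion of Theorem~\ref{thm:rig}.
\item[(iii)] If $N=3$, no four cubic entropies give \eqref{stab} for any $p$.
\end{enumerate}
\end{thm}

Thus $k=3$ is optimal in both theorems when $4$ divides $N$, and five is the least number of cubic entropies that gives stability in all dimensions. For $N\geq5$ not divisible by $4$, we do not determine whether stability needs three, four or five entropies.

The proofs treat the equations as a differential inclusion into a $(N-1)$-sphere of $k\times N$ matrices. This inclusion is degenerate for $N=2$. The main observation is that for $N\geq3$ it is elliptic, with a coercive quadratic null Lagrangian, if the entropies are well chosen. Difference quotients then give $H^1$ regularity, as in \v Sver\'ak \cite{Sv} and \cite{LP}. For stability we use the scheme of truncation, compactness and linearization of Friesecke, James and M\"uller \cite{FJM}; see \cite{FZ,LLP2,Bo} for rigidity estimates for other sets of matrices. The additional difficulty here is that the exact solutions have a singular point, which must be located at all scales. This leads to a Hardy inequality, whose critical exponent is $p=N$.

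The entropies are constructed in Section~\ref{s:alg}, and Theorem~\ref{thm:rig} is proved in Section~\ref{s:rig}. Section~\ref{s:int} contains an interior estimate, from which Theorem~\ref{thm:stab} and Corollary~\ref{cor:meas} are derived in Section~\ref{s:stab}. Section~\ref{s:opt} proves Theorem~\ref{thm:opt}.

\section{Choice of the entropies}\label{s:alg}

For $|z|=1$ let $\Pi_z=\Id-z\otimes z$ and
$$H_A(z)=D^2F_A(z)=\Pi_zA\Pi_z-\tfrac12(Az\cdot z)\Pi_z .$$
Given $A_1,\dots,A_k$, let $\Phi(z)\in\R^{k\times N}$ have the rows $\Phi_{A_j}(z)$. For $h\perp z$, the rows of $D\Phi(z)h$ are $H_{A_j}(z)h$.

A \emph{null form} is a quadratic form $\Nn(Y)=\sum_{i<j}\omega_{ij}(Y_i,Y_j)$ in the rows of $Y\in\R^{k\times N}$, where the $\omega_{ij}$ are skew-symmetric bilinear forms. It is a combination of $2\times2$ minors. So it vanishes on matrices of rank at most one, and $\int\Nn(\nabla W)=0$ for compactly supported Lipschitz $W$. We look for matrices with two properties.
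\begin{enumerate}
\item[(H1)] Some null form satisfies $\Nn(\Phi(z)-\Phi(\tilde z))\geq|z-\tilde z|^2$ for all $z,\tilde z\in\Ss^{N-1}$.
\item[(H2)] If $|z|=1$, $S\in\R^{N\times N}$, $\Pi_zS=S$, and every $H_{A_j}(z)S$ is symmetric, then $S\in\R\,\Pi_z$.
\end{enumerate}
Letting $\tilde z\to z$ in (H1) gives
\begin{equation}\label{ell}
\operatorname{rank}\big(D\Phi(z)h\big)\geq2\qquad\text{for }0\neq h\perp z .
\end{equation}

\begin{lem}\label{lem:H1}
The set of $k$-tuples satisfying {\rm(H1)} is open and nonempty.
\end{lem}

\begin{proof}
\emph{Step 1: Reduction to a compact set.} Let
$$\K=\{(m,d,t):|d|=1,\ m\cdot d=0,\ t\geq0,\ |m|^2+t=1\}.$$
Two unit vectors can be written as $z,\tilde z=m\pm\sqrt t\,d$ with $(m,d,t)\in\K$. Then $\Phi_A(z)-\Phi_A(\tilde z)=2\sqrt t\,Y_A$, where
\begin{equation}\label{YA}
Y_A=Ad-(Am\cdot d)\,m-\tfrac12(Am\cdot m+t\,Ad\cdot d)\,d .
\end{equation}
So (H1) holds if and only if some null form is positive at $(Y_{A_1},\dots,Y_{A_k})$ everywhere on the compact set $\K$. This is an open condition. We will use twice the following fact: if $a\geq0$ and $b$ are continuous on a compact set, and $b>0$ on $\{a=0\}$, then $a+\eps b>0$ for small $\eps>0$.

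\step{Step 2: The case $N=3$.} Let $A_1,\dots,A_5$ be an orthonormal basis of the traceless symmetric matrices, and $A_6=\Id/\sqrt3$. The null form $\Nn(Y)=\sum_{a,b=1}^6Y_a\cdot[A_a,A_b]Y_b$ does not involve $Y_6$. With $T_{ijl}=\sum_a(A_a)_{ij}(Y_a)_l$ it equals $\sum_{i,j,l}(T_{ijj}T_{ill}-T_{ijl}T_{ilj})$. For $Y_a=\Phi_{A_a}(z)$ we have $2T_{ijl}=\delta_{il}z_j+\delta_{jl}z_i-z_iz_jz_l$. Put $c=z\cdot\tilde z$. The polar form of $\Nn$ at $(\Phi(z),\Phi(\tilde z))$ is then $\frac14(9c-(2c+c^3))$. Therefore
$$\Nn(\Phi(z)-\Phi(\tilde z))=\tfrac12(1-c)(6-c-c^2)\geq2(1-c)=|z-\tilde z|^2 .$$

\step{Step 3: An inequality for Pauli matrices.} Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, acting blockwise on $E=(\mathbb C^2)^s$, which we regard as a real Euclidean space. They are symmetric involutions, they anticommute, and $\sigma_1\sigma_2=\ii\sigma_3$ cyclically. Put $n(y)=(\sigma_jy\cdot y)_j\in\R^3$. For $|y|=1$, each of the triples $(\sigma_jy)_j$ and $(\ii\sigma_jy)_j$ is orthonormal, and the second is orthogonal to $y$. Thus $|n(y)|\leq|y|^2$ for all $y$, with equality for $y$ in the first block. Consider the null form
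$$\Nn_1(Y)=\sum_{i<j}\sigma_iY_i\cdot\sigma_jY_j .$$
Let $m,d\in E$, not necessarily orthogonal, with $|d|=1$, and let $0\leq t\leq1-|m|^2$. Define $Y_j=Y_{\sigma_j}$ by \eqref{YA} and put $c=m\cdot d$. We claim that
\begin{equation}\label{pauli}
\Nn_1(Y)\geq\tfrac14(1-c^2).
\end{equation}
Set $\alpha_j=\sigma_jm\cdot d$, $\tau_j=m\cdot\ii\sigma_jd$ and $2\beta=n(m)+t\,n(d)$. Since $\sigma_jY_j=d-\alpha_j\sigma_jm-\beta_j\sigma_jd$,
$$\Nn_1(Y)=3-2|\alpha|^2-2\beta\cdot n(d)+(\alpha\times\beta)\cdot\tau .$$
Add the inequalities $|n(y)|^2\leq|y|^4$ for $y=m\pm|m|d$. This gives
$$\big|n(m)+|m|^2n(d)\big|^2+4|m|^2|\alpha|^2\leq4|m|^4+4|m|^2c^2,$$
whence $n(m)\cdot n(d)+|\alpha|^2\leq|m|^2+c^2$. As $|\alpha|\leq|m|$, we obtain
$$2|\alpha|^2+2\beta\cdot n(d)\leq2|m|^2+c^2+t .$$
Next write $m=cd+m^\perp$ and $\alpha^\perp_j=\sigma_jm^\perp\cdot d$. Then $|\alpha^\perp|,|\tau|\leq|m^\perp|$, and
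$$\alpha=c\,n(d)+\alpha^\perp,\qquad n(m)=c\alpha+c\alpha^\perp+n(m^\perp).$$
Consequently
$$2|\alpha\times\beta|\leq|m|\big(|c||m^\perp|+|m^\perp|^2\big)+t|m^\perp|\leq(\sqrt2|m|^2+t)|m^\perp|\leq\sqrt2\,|m^\perp|.$$
Using $t\leq1-|m|^2$ and $|m^\perp|^2=|m|^2-c^2$, we find
$$\Nn_1(Y)\geq2(1-|m|^2)+\big(1-\tfrac1{\sqrt2}\big)(|m|^2-c^2),$$
which implies \eqref{pauli}.

\step{Step 4: The case $N\geq4$.} Write $\R^N=E\oplus E^\perp$ with $\dim E^\perp\leq3$, and $y=y'+y''$ accordingly. Take $A_j=\sigma_j\oplus0$ for $j\leq3$, and let $\Nn_1$ act on the components $Y_j'$. Apply \eqref{pauli} to $(m',d'/|d'|,t|d'|^2)$ when $d'\neq0$. We get, on $\K$,
$$\Nn_1\geq\tfrac14\big(|d'|^2-(m'\cdot d')^2\big)\geq0 .$$
If $\Nn_1=0$ and $d'\neq0$, then $m=m'=\pm d'/|d'|$, contradicting $m\cdot d=0$. So $\Nn_1$ vanishes only on $\K_0=\K\cap\{d'=0\}$. This settles the case $E^\perp=\{0\}$.

Otherwise it remains to choose $A_4,A_5$ and a null form $\Nn_2$ that is positive on $\K_0$; then $\Nn_1+\eps\Nn_2>0$ on $\K$. To a linear map $L:E^\perp\to E$ associate the symmetric matrix and the skew form
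$$\widehat Ly=Ly''+L^Ty',\qquad\omega_L(y,\tilde y)=Ly''\cdot\tilde y'-L\tilde y''\cdot y' .$$
Fix an isometry $T$ of $E^\perp$ into the first block $\mathbb C^2$. For small $\eta>0$ set
$$A_4=\widehat T,\qquad A_5=\Id+\eta\,\widehat{\ii T},\qquad
\Nn_2=\omega_T(Y_5,Y_4)-\sum_{j=1}^3\omega_{\sigma_j\ii T}(Y_j,Y_5).$$
Then $Y_5=\frac12d+\eta Y_*$ with $Y_*=Y_{\widehat{\ii T}}$. On $\K_0$ we have $Y_j=-\frac12n_j(m')d$ for $j\leq3$, and so
$$\Nn_2=\tfrac12\big(1-(m\cdot Td)^2\big)+\eta\Big[\omega_T(Y_*,Y_4)-\sum_{j=1}^3\omega_{\sigma_j\ii T}(Y_j,Y_*)\Big].$$
The first term is nonnegative and vanishes only when $m=\pm Td$ and $t=0$. There $Y_4=0$ and $Y_*=\ii Td$, so the bracket equals $\frac12n(Td)\cdot n(\ii Td)=\frac12$. Hence $\Nn_2>0$ on $\K_0$ for small $\eta$.
\end{proof}

\begin{lem}\label{lem:H2}
Almost every $k$-tuple satisfying {\rm(H1)} also satisfies {\rm(H2)}.
\end{lem}

\begin{proof}
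Suppose that (H1) holds and that $(z,S)$ violates (H2). Write $H_j=H_{A_j}(z)$ and $n=N-1$. Since $H_jS=S^TH_j$ and $H_jz=0$, we have $H_jSz=0$ for all $j$, so $Sz=0$ by \eqref{ell}. Thus $S$ is a nonscalar endomorphism of $z^\perp$, and the relations $H_jS=S^TH_j$ pass to polynomials in $S$. By factoring the minimal polynomial, we may therefore assume one of the following:
\begin{center}
(a) $S^2=S$;\qquad (b) $S^2=0$;\qquad (c) $S^2=-\Id$.
\end{center}
In cases (a) and (b) let $r\geq1$ be the rank of $S$. If $S=h\otimes\nu$, then all $H_jh$ are multiples of $\nu$, contradicting \eqref{ell}. The same applies to $\Id-S$ in case (a). So $2\leq r\leq n-2$ in both cases.

Put $c=r(n-r)$ in cases (a) and (b), and $c=n^2/4$ in case (c). Each type of $S$ is a single conjugacy class, of dimension $2c$. The equation $HS=S^TH$ defines a subspace of codimension $c$ in $\Sym_n$, as one sees from the normal forms:
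\begin{itemize}
\item in (a), the off-diagonal block of $H$ vanishes;
\item in (b), with blocks of sizes $r,r,n-2r$ and $S_{12}=\Id$, the conditions are $H_{11}=0$, $H_{31}=0$ and $H_{21}=H_{21}^T$;
\item in (c), $H$ is the real part of a complex symmetric bilinear form.
\end{itemize}
The map $A\mapsto H_A(z)$ is onto the symmetric endomorphisms of $z^\perp$. Hence the triples $(z,S,(A_j)_j)$ of a given type form a manifold of dimension $n+2c+k(\dim\Sym_N-c)$. Its projection to $(\Sym_N)^k$ is negligible provided $(k-2)c>n$.

In cases (a) and (b) we have $n\geq4$ and $c\geq2(n-2)$. So the inequality holds for $k=5$, and it also holds in case (c). If $k=3$, then $n\equiv3\pmod4$. Case (c) does not occur, and in the other cases $n\geq7$, so that $c>n$.
\end{proof}

We fix once and for all $A_1,\dots,A_k$ satisfying (H1) and (H2).

\section{Proof of Theorem \ref{thm:rig}}\label{s:rig}

\begin{lem}\label{lem:cacc}
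Let $u,\tilde u$ be unit fields on a ball $B$, and suppose $\Phi(u)-\Phi(\tilde u)=\nabla W+f$ with $W$ Lipschitz. Then for $\zeta\in C_c^\infty(B)$,
$$\int\zeta^2|u-\tilde u|^2\leq C\int\big(|\nabla\zeta|^2|W|^2+\zeta^2|f|^2\big).$$
\end{lem}

\begin{proof}
We have $\nabla(\zeta W)=\zeta(\Phi(u)-\Phi(\tilde u))+R$ with $R=W\otimes\nabla\zeta-\zeta f$. By (H1),
$$0=\int\Nn(\nabla(\zeta W))\geq\int\big(\zeta^2|u-\tilde u|^2-C|\zeta||u-\tilde u||R|-C|R|^2\big),$$
and Young's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rig}]
\emph{Step 1: Regularity.} Locally $\Phi(u)=\nabla w$ with $w$ Lipschitz. Lemma~\ref{lem:cacc} with $\tilde u=u(\cdot+y)$ and $W=w-w(\cdot+y)=O(|y|)$ shows that $u\in H^1_{loc}(\Omega)$. By the chain rule, every $H_{A_j}(u)\nabla u$ is symmetric. Since $\Pi_u\nabla u=\nabla u$, (H2) gives
$$\nabla u=\mu\,\Pi_u,\qquad\mu\in L^2_{loc}(\Omega).$$

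\step{Step 2: An equation for $\mu$.} As $\nabla u$ is symmetric, $\Delta u=\nabla\dv u$. This reads $\dv(\mu M)=0$, where $M=(N-2)\Id+u\otimes u$. Because $N\geq3$, $M^{-1}\in H^1_{loc}\cap L^\infty$. Moreover $\dv M=(N-1)\mu u$ and $M^{-1}u=u/(N-1)$. Testing with the columns of $\varphi M^{-1}$, $\varphi\in C_c^\infty(\Omega)$, yields $\int(\mu\nabla\varphi-\mu^2u\,\varphi)=0$. Thus $\mu\in W^{1,1}_{loc}$ and $\nabla\mu=-\mu^2u$.

\step{Step 3: Conclusion.} The function $\theta=\arctan\mu$ satisfies $\nabla\theta=-(\sin^2\theta)\,u$. So it is locally Lipschitz, with $|\nabla\theta|\leq|\theta|$. By Gronwall's lemma and connectedness, it vanishes everywhere or nowhere. In the first case $u$ is constant. In the second, $\varrho=\cot\theta=1/\mu$ is locally Lipschitz, has a constant sign a.e., and satisfies $\nabla\varrho=u$. Then $\nabla(\varrho u)=u\otimes u+\Pi_u=\Id$. Hence $\varrho u=x-P$ for some $P$, and $u=\pm\us(\cdot-P)$.
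\end{proof}

We will also need the linearized statement.

\begin{lem}\label{lem:lin}
Let $\ell\in\Ll$ have no zero in a connected open set $U$, and let $v=v_\ell$. If $h\in L^1_{loc}(U;\R^N)$, $h\cdot v=0$ and $\curl(D\Phi(v)h)=0$, then $h=\Pi_v\ell'/|\ell|$ for some $\ell'\in\Ll$.
\end{lem}

\begin{proof}
Write $\ell=\lambda x+b$ and $X=|\ell|h$. All computations are in $\D'(U)$, with smooth coefficients. By homogeneity, $\curl(D^2F_{A_j}(\ell)X)=0$. The terms containing $D^3F_{A_j}$ cancel by symmetry, so every $H_{A_j}(v)\nabla X$ is symmetric. The linear system in (H2) is smooth in $z$ and has constant rank. Hence $\Pi_v\nabla X=\mu\Pi_v$ for a distribution $\mu$. Differentiating $X\cdot\ell=0$ gives the remaining component:
$$\nabla X=\mu\Id+v\otimes a,\qquad a=-\mu v-\lambda X/|\ell| .$$
Now use $\partial_l\partial_jX_i=\partial_j\partial_lX_i$ and $\nabla v=\lambda\Pi_v/|\ell|$, and apply $\Pi_v$ in the index $i$. The result is
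$$(\Pi_v)_{ij}c_l=(\Pi_v)_{il}c_j,\qquad c=\nabla\mu-\lambda a/|\ell| .$$
Summing over $i=j$ gives $(N-1)c=\Pi_vc$, so $c=0$. If $\lambda\neq0$, it follows that $\nabla(X-\mu\ell/\lambda)=0$, and $X=\Pi_vb'$ for a constant $b'$. If $\lambda=0$, then $\mu$ and $v$ are constant and $X=\Pi_v(\mu x+b')$.
\end{proof}

\section{An interior estimate}\label{s:int}

We begin with some properties of $\V$. Put $\|\ell\|_B=\sup_B|\ell|$. We have the elementary inequality
\begin{equation}\label{elem}
|v_\ell-v_{\tilde\ell}|\leq2|\ell-\tilde\ell|/|\ell|,
\end{equation}
and $\V$ is compact in $L^1_{loc}$.

\begin{lem}\label{lem:V}
Let $B$ be a ball of radius $r$, and let $E\subset B$ satisfy $|E|\geq\kappa|B|$ with $\kappa>0$. Let $v=v_\ell$ and $\tilde v=v_{\tilde\ell}$ with $\|\ell\|_B=\|\tilde\ell\|_B=1$, and put $\eta=|B|^{-1}\int_E|v-\tilde v|$. With constants $C,\eta_0>0$ depending only on $N$ and $\kappa$:
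\begin{enumerate}
\item[(i)] $\|\ell-\tilde\ell\|_B\leq C\eta$;
\item[(ii)] $|v-\tilde v|\leq C\eta/|\ell|$ in $B$, and $\int_B|v-\tilde v|\leq C\int_E|v-\tilde v|$;
\item[(iii)] if $v=\gamma\us(\cdot-P)$ with $P\in B$, $\gamma=\pm1$, and if $\eta\leq\eta_0$, then $\tilde v=\gamma\us(\cdot-\tilde P)$ with $|P-\tilde P|\leq C\eta r$.
\end{enumerate}
\end{lem}

\begin{proof}
By scaling, $B$ is the unit ball. Two elements of $\Ll$ that are parallel on a set of positive measure are linearly dependent. Indeed, the polynomial $\ell\wedge\ell'=x\wedge(\lambda b'-\lambda'b)+b\wedge b'$ then vanishes identically.

If (i) fails, there are sequences with $\eps_n=\|\ell_n-\tilde\ell_n\|_B>0$ and $\int_{E_n}|v_n-\tilde v_n|/\eps_n\to0$. We may assume that $\ell_n\to\ell$, $\tilde\ell_n\to\tilde\ell$ and $(\tilde\ell_n-\ell_n)/\eps_n\to\ell'$. If $\ell\neq\tilde\ell$, the integrand tends a.e.\ to $|v_\ell-v_{\tilde\ell}|/\|\ell-\tilde\ell\|_B$. If $\ell=\tilde\ell$, it tends a.e.\ to $|\Pi_{v_\ell}\ell'|/|\ell|$. Here $\ell'\neq\pm\ell$, since otherwise $\|\tilde\ell_n\|_B=1\pm\eps_n+o(\eps_n)$. In both cases the limit is positive a.e. As $|E_n|\geq\kappa|B|$, this contradicts Egorov's theorem.

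Part (ii) follows from (i), \eqref{elem} and $\int_B|\ell|^{-1}\leq C$. The last bound holds because either $|\lambda|\leq\frac14$ and $|\ell|\geq\frac12$ in $B$, or $|\ell(x)|\geq\frac14|x-P|$ for some $P$. In (iii) we have $|\lambda|\geq\frac12$, while $|\lambda-\tilde\lambda|\leq C\eta$ and $|\tilde\ell(P)|\leq C\eta$ by (i).
\end{proof}

Suppose that $\curl\Phi(u)=\dv G$ in $\Omega$, and let $g=|G|$, extended by zero. For a ball $B$ set
$$e(B)=\min_{v\in\V}\frac1{|B|}\int_{B\cap\Omega}|u-v|\leq2,$$
and let $v_B$ denote a minimizer.

\begin{pro}\label{pro:int}
Let $1<q<\frac N{N-1}$. If $3B\subset\Omega$, then $e(B)\leq C|B|^{-1/q}\|g\|_{L^q(3B)}$, where $C=C(N,q)$.
\end{pro}

\begin{proof}
By scaling, $B=B_1$. Put $\eps=\|g\|_{L^q(B_3)}$.

\step{Step 1: Potentials.} We claim that, in $B_{5/2}$,
\begin{equation}\label{pot}
\Phi(u)=\nabla w+f,\qquad\|\nabla w\|_\infty+\|f\|_\infty\leq C,\qquad\|f\|_q\leq C\eps .
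\end{equation}
Let $Y$ be a row of $\Phi(u)$ and $\omega=\curl Y$. Double Riesz transforms of $G\mathbf 1_{B_3}$ give a field $f^1$ with $\Delta f^1_j=\sum_l\partial_l\omega_{lj}$ in $B_3$ and $\|f^1\|_q\leq C\eps$. Then $\curl(Y-f^1)$ is harmonic in $B_3$, with $W^{-1,q}$ norm at most $C\eps$. So it is bounded by $C\eps$ in $B_{5/2}$. By Poincar\'e's homotopy formula it equals $\curl f^2$ there, with $|f^2|\leq C\eps$. This gives $\Phi(u)=\nabla w^0+f^0$ with $\|f^0\|_q\leq C\eps$.

By Lipschitz truncation \cite[Proposition A.1]{FJM}, for each $t>0$ there is $w$ with $|\nabla w|\leq Ct$ and
$$\int|\nabla w-\nabla w^0|^q\leq C\int_{\{|\nabla w^0|>t\}}|\nabla w^0|^q .$$
For $t=2\max|\Phi|$ we have $|\nabla w^0|\leq2|f^0|$ on the last set, and \eqref{pot} follows.

\step{Step 2: Reduction to one scale.} We will find $C_0=C_0(N)$ such that, for every $\rho\in(0,\frac13]$,
\begin{equation}\label{one}
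e(B_1)\leq C_0\rho^Ns+C_\rho\,\eps,\qquad s=\sup_{|y|\leq2}e(B(y,\rho)).
\end{equation}
This suffices. Indeed, $B(y,3\rho)\subset B_3$ for $|y|\leq2$, so \eqref{one} can be rescaled and iterated. Since $e\leq2$, we get for every $J$
$$e(B_1)\leq2(C_0\rho^N)^J+C_\rho\,\eps\sum_{j<J}(C_0\rho^{N-N/q})^j .$$
Choose $\rho$ with $C_0\rho^{N-N/q}\leq\frac12$ and let $J\to\infty$.

\step{Step 3: Compactness.} Fix $\rho$ and suppose that \eqref{one} fails. Then there are fields $u_n$ with
$$e_n:=e_n(B_1)>C_0\rho^Ns_n+n\eps_n .$$
In particular $\eps_n\to0$. Let $v_n=v_{\ell_n}$, with $\|\ell_n\|_{B_2}=1$, be a minimizer for $B_2$, and put $\delta_n=\int_{B_2}|u_n-v_n|$. Cover $\overline B_2$ by finitely many balls $B(y,\rho)$ with $|y|\leq2$. By Lemma~\ref{lem:V}(ii), the minimizers for two overlapping balls differ by at most $C_\rho s_n$ in $L^1(B_3)$. Hence $\delta_n\leq C_\rho s_n$. It follows that $\delta_n$ and $e_n$ are comparable, and that $\eps_n=o(\delta_n)$.

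Take $w_n,f_n$ from \eqref{pot}, with $w_n(0)=0$. Along a subsequence $w_n$ converges uniformly, and $\|f_n\|_2^2\leq C\eps_n^q\to0$. By Lemma~\ref{lem:cacc}, $(u_n)$ is a Cauchy sequence in $L^2(B_2)$. Its limit has vanishing productions, so it is some $v=v_\ell\in\V$ by Theorem~\ref{thm:rig}. Thus $\delta_n\to0$, and by Lemma~\ref{lem:V}(i) we may assume $\ell_n\to\ell$.

\step{Step 4: Linearization.} Let $W_n$ have mean zero on $B_2$ and
$$\nabla W_n=\Phi(u_n)-\Phi(v_n)-f_n .$$
Then $\|\nabla W_n\|_{L^1(B_2)}\leq C\delta_n$ and $|\nabla W_n|\leq C$. The Sobolev--Poincar\'e inequality with exponent $\frac{2N}{N+2}$ gives $\|W_n\|_{L^2(B_2)}^2\leq C\delta_n^{1+2/N}$. Since $q<1+\frac2N$, Lemma~\ref{lem:cacc} yields
$$\int_{B_{7/4}}|u_n-v_n|^{2q}\leq C\int_{B_{7/4}}|u_n-v_n|^2\leq C(\delta_n^{1+2/N}+\eps_n^q)=o(\delta_n^q).$$
Put $Z_n=W_n/\delta_n$ and $h_n=\Pi_{v_n}(u_n-v_n)/\delta_n$. By Taylor's formula,
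\begin{equation}\label{taylor}
\nabla Z_n-D\Phi(v_n)h_n\to0,\qquad\frac{u_n-v_n}{\delta_n}-h_n\to0\qquad\text{in }L^q(B_{7/4}).
\end{equation}
As $Z_n$ is bounded in $W^{1,1}(B_2)$ and $q<\frac N{N-1}$, we may assume that it converges in $L^q(B_2)$.

Let $\Lambda_z$ be the orthogonal projection of $\R^{k\times N}$ with kernel $D\Phi(z)(z^\perp)$. It is smooth in $z$, and by \eqref{ell} the operator $\Lambda_z\nabla$ has injective symbol. So Mikhlin's theorem gives $\|\nabla Z\|_q\leq C\|\Lambda_z\nabla Z\|_q$ for compactly supported Lipschitz $Z$.

Let $U=B_{7/4}\setminus\{\ell=0\}$ and $x_0\in U$. Apply this estimate to $\zeta Z$ with $z=v(x_0)$, where $\zeta$ is a cutoff with small support around $x_0$. Absorbing the oscillation of the coefficients, we get
$$\|\zeta\nabla Z\|_q\leq C\|\zeta\Lambda_{\tilde v}\nabla Z\|_q+C\|Z\|_{L^q(B_2)}$$
for $\tilde v=v$, and for $\tilde v=v_n$ with $n$ large. By \eqref{taylor}, $\Lambda_{v_n}\nabla Z_n\to0$. So $\zeta\nabla Z_n$ is bounded in $L^q$, and therefore $\zeta\Lambda_v\nabla Z_n\to0$ in $L^q$. The same inequality for $Z_n-Z_m$ now shows that $\nabla Z_n$ converges in $L^q_{loc}(U)$.

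By \eqref{ell} and \eqref{taylor}, $h_n$ converges in $L^q_{loc}(U)$ to a field $h$ with $h\cdot v=0$ and $\curl(D\Phi(v)h)=0$. Lemma~\ref{lem:lin} gives $h=\Pi_v\ell'/|\ell|$. Set $\tilde v_n=v_{\ell_n+\delta_n\ell'}$. Then $(\tilde v_n-v_n)/\delta_n\to h$ locally uniformly in $U$, and so
\begin{equation}\label{away}
\int_K|u_n-\tilde v_n|=o(e_n)\qquad\text{for every compact }K\subset U .
\end{equation}

\step{Step 5: The vortex point.} If $\ell$ has no zero in $\overline B_1$, then \eqref{away} gives $e_n=o(e_n)$, which is absurd. Otherwise let $P\in\overline B_1$ be its zero. Let $B'=B(P,\rho)$ and $E=B'\setminus B(P,\rho/2)$, and let $v_n'$ be a minimizer for $u_n$ on $B'$. By Lemma~\ref{lem:V}(ii) and \eqref{away},
$$\int_{B'}|u_n-\tilde v_n|\leq\int_{B'}|u_n-v_n'|+C\int_E|v_n'-\tilde v_n|\leq C\rho^Ns_n+o(e_n).$$
Together with \eqref{away} on $\overline B_1\setminus B'$, this gives $e_n\leq C_1\rho^Ns_n+o(e_n)$ with $C_1=C_1(N)$. For $C_0=2C_1$ we reach a contradiction.
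\end{proof}

\section{Proof of Theorem \ref{thm:stab}}\label{s:stab}

We rescale so that $\diam\Omega=1$, and we may assume $\D_p(u)>0$ by Theorem~\ref{thm:rig}. Choose $G$ with $\|g\|_p\leq C\D_p(u)$, and fix $1<q<\min(p,\frac N{N-1})$. With $\mathcal M$ the uncentered maximal operator, put
$$\G=(\mathcal M(g^q))^{1/q},\qquad\delta=\|\G\|_{L^p(\R^N)}\leq C\D_p(u).$$

We use the following standard properties of a bounded connected Lipschitz domain.
\begin{itemize}
\item For $x\in\overline\Omega$ and $r\leq10$, the set $B(x,r)\cap\Omega$ contains a ball of radius $cr$.
\item Any $x,y\in\Omega$ are joined by a curve $\Gamma:[0,L]\to\Omega$, parametrized by arclength, with $L\leq C|x-y|$ and $\dist(\Gamma(t),\partial\Omega)\geq c\min(t,L-t)$.
\item There are Whitney balls $B^i$, of center $x_i$ and radius $\frac16\dist(x_i,\partial\Omega)$, such that the $\frac12B^i$ cover $\Omega$ and the $3B^i$ have bounded overlap.
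\end{itemize}
We first extend Proposition~\ref{pro:int} up to the boundary by the usual chain argument.

\begin{lem}\label{lem:bd}
Every ball $B\subset\R^N$ satisfies $e(B)\leq C\inf_B\G$.
\end{lem}

\begin{proof}
Let $r$ be the radius of $B$. We may assume that $B$ meets $\Omega$ and that $3B\not\subset\Omega$. Choose $y\in3B\cap\Omega$ with $\dist(y,\partial\Omega)\geq c\min(r,1)$, and $i_0$ with $y\in\frac12B^{i_0}$. For $x\in B\cap\Omega$, the curve from $x$ to $y$ satisfies $c|\Gamma(t)-x|\leq\dist(\Gamma(t),\partial\Omega)\leq Cr$. Following it, we obtain distinct balls $B^{i_0},\dots,B^{i_m}$ with $x\in B^{i_m}$, such that consecutive half-balls intersect, and
$$x\in KB^{i_j},\qquad3B^{i_j}\subset KB\qquad\text{for all }j,$$
where $K=K(\Omega)\geq10$. Write $v^i=v_{B^i}$. If $\frac12B^i$ meets $\frac12B^l$, Lemma~\ref{lem:V}(ii) gives
$$\int_{KB^i}|v^i-v^l|\leq C\big(|B^i|e(B^i)+|B^l|e(B^l)\big).$$
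Each ball has boundedly many such neighbors. Summing along the chains and integrating in $x$, we get
$$\int_{B\cap\Omega}|u-v^{i_0}|\leq C\sum_{3B^i\subset KB}|B^i|e(B^i)\leq C|B|^{1-1/q}\|g\|_{L^q(KB)},$$
by Proposition~\ref{pro:int} and H\"older's inequality. The last quantity is at most $C|B|\inf_B\G$.
\end{proof}

Away from the vortex point we pass from $L^1$ to $L^p$ by a level set argument in the manner of Caffarelli and Peral \cite{CP}. For a cube $Q$, let $Q^*$ be the concentric ball of radius $2\diam Q$.

\begin{lem}\label{lem:Lp}
Let $Q$ be a cube that meets $\Omega$, with $\diam Q\leq1$. Let $v=v_\ell$ with $\sup_{Q^*}|\ell|\leq25\inf_{Q^*}|\ell|$. Then
$$\|u-v\|_{L^p(Q\cap\Omega)}\leq C|Q|^{\frac1p-1}\int_{Q^*\cap\Omega}|u-v|+C\|\G\|_{L^p(Q)} .$$
\end{lem}

\begin{proof}
For the dyadic subcubes $R$ of $Q$ that meet $\Omega$, put $a(R)=|R^*|^{-1}\int_{R^*\cap\Omega}|u-v|$. Note that $R\subset R'$ implies $R^*\subset R'^*$. On $Q$ define $a^\sharp(x)=\sup_{R\ni x}a(R)$. Then $a^\sharp\leq2$, and $|u-v|\leq a^\sharp$ a.e.\ in $Q\cap\Omega$.

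For $t\geq a(Q)$, the set $\{a^\sharp>t\}$ is a disjoint union of maximal cubes $R$ with $t<a(R)\leq2^Nt$. Fix one of them and let $v'=v_{R^*}$. Since $e(R^*)\leq a(R)$, Lemma~\ref{lem:V}(ii) and the hypothesis on $\ell$ give $|v-v'|\leq C_2t$ in $R^*$. By maximality of $R$, at a point of $R$ where $a^\sharp>(C_2+1)t$ we must have $\mathcal M(|u-v'|\mathbf 1_{R^*\cap\Omega})>t$. The weak $(1,1)$ inequality and Lemma~\ref{lem:bd} yield
$$|R\cap\{a^\sharp>(C_2+1)t\}|\leq C|R|\,t^{-1}\inf_R\G .$$
Hence, for every $\theta>0$,
$$|\{a^\sharp>(C_2+1)t\}|\leq C\theta\,|\{a^\sharp>t\}|+|Q\cap\{\G>\theta t\}| .$$
Multiply by $t^{p-1}$, integrate over $t\geq a(Q)$, and take $\theta$ small enough to absorb the first term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $v_0\in\V$ minimize $\int_\Omega|u-v|$. By Lemma~\ref{lem:bd}, the minimum is at most $C\delta$. Suppose that $v_0$ is constant, or that its vortex point is at distance at least $1$ from $\Omega$. Then Lemma~\ref{lem:Lp}, applied to finitely many cubes of diameter $\frac1{10}$, gives $\|u-v_0\|_p\leq C\delta$. So we may assume that $v_0=\gamma\us(\cdot-P_0)$ with $\dist(P_0,\Omega)<1$.

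\step{Step 1: Following the vortex point.} Put $r_j=2^{-j}$ and $r_*=K\delta^{p/N}$, where $K$ is a large constant. Let $\mathcal B_0=B(P_0,8)\supset\Omega$. We construct balls $\mathcal B_j$ of radius $8r_j$ whose minimizers have the form
$$v_j=v_{\mathcal B_j}=\gamma\us(\cdot-P_j),$$
with $P_j$ within $r_j/50$ of the center of $\mathcal B_j$. Write $e_j=e(\mathcal B_j)$. We stop at $j=J$ as soon as
\begin{equation}\label{stop}
\dist(P_j,\Omega)\geq r_{j+1}\qquad\text{or}\qquad r_{j+1}<r_* .
\end{equation}
If \eqref{stop} fails, let $\mathcal B_{j+1}=B(P_j,8r_{j+1})\subset\mathcal B_j$. Then $|\mathcal B_{j+1}\cap\Omega|\geq c|\mathcal B_{j+1}|$. By Lemma~\ref{lem:bd},
$$\frac1{|\mathcal B_{j+1}|}\int_{\mathcal B_{j+1}\cap\Omega}|v_j-v_{j+1}|\leq2^{N+1}e_j\leq C\delta r_j^{-N/p}\leq CK^{-N/p}.$$
For $K$ large, Lemma~\ref{lem:V}(iii) shows that $v_{j+1}$ has the required form, and that
\begin{equation}\label{drift}
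|P_{j+1}-P_j|\leq Ce_jr_j\leq r_j/100 .
\end{equation}
The construction stops with $J\leq C\log(2+1/\delta)$, and $|P_j-P_J|\leq r_j/50$ for all $j\leq J$. Set $b_j=r_j^{N/p}e_j$ and $\mathcal B_{J+1}=\emptyset$. Lemma~\ref{lem:bd} gives $b_j^p\leq C\int_{\mathcal B_j\setminus\mathcal B_{j+1}}\G^p$, and so
\begin{equation}\label{sumb}
\sum_jb_j^p\leq C\delta^p .
\end{equation}

\step{Step 2: Estimates on annuli.} For $0\leq j\leq J$ let
$$\mathcal A_j=\Omega\cap\{r_j/2\leq|x-P_J|<4r_j\}.$$
These sets cover $\Omega\setminus B(P_J,r_{J+1})$. By \eqref{stop}, the remaining part of $\Omega$ is empty or has measure at most $C\delta^p$.

Cover $\mathcal A_j$ by the cubes $Q$ of a grid, of diameter $r_j/10$, that meet it. Their number is bounded, and they have bounded overlap as $j$ varies. Moreover $Q^*\subset\mathcal B_j$, and $r_j/5\leq|x-P_j|\leq5r_j$ on $Q^*$. Lemma~\ref{lem:Lp} and \eqref{sumb} give
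$$\sum_j\|u-v_j\|_{L^p(\mathcal A_j)}^p\leq C\delta^p .$$
By \eqref{elem}, $|v_j-v_i|\leq10|P_j-P_i|/r_j$ on $\mathcal A_j$. Thus, for every $i\leq J$,
\begin{equation}\label{final}
\|u-v_i\|_{L^p(\Omega)}^p\leq C\delta^p+C\sum_{j=0}^J\big(r_j^{\frac Np-1}|P_j-P_i|\big)^p .
\end{equation}

\step{Step 3: Conclusion.} By \eqref{drift},
$$r_j^{\frac Np-1}|P_j-P_i|\leq C\sum_{\min(i,j)\leq l<\max(i,j)}2^{(l-j)(\frac Np-1)}\,b_l .$$
If $p<N$, take $i=0$. If $p>N$, take $i=J$. In both cases the right-hand side is at most the convolution of $(b_l)$ with the summable sequence $C2^{-|l|\,|N/p-1|}$. Young's inequality, \eqref{sumb} and \eqref{final} give $d_p(u)\leq C\delta$. If $p=N$, take $i=0$. The convolution kernel is then bounded and has $J$ terms, so $d_N(u)\leq C(1+J)\delta$. This proves \eqref{stablog}, because $t\mapsto t\log(2+1/t)$ is increasing.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:meas}]
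Since $\frac N{N-1}\neq N$, it suffices to show that $\omega=\curl\Phi_{A_j}(u)$ satisfies $\|\omega\|_{W^{-1,N/(N-1)}(\Omega)}\leq C|\omega|(\Omega)$. We use Van Schaftingen's form \cite{VS} of the Bourgain--Brezis inequality in $\R^N$:
$$\Big|\int X\cdot\varphi\Big|\leq C\big(\|X\|_1\|\nabla\varphi\|_N+\|\dv X\|_1\|\varphi\|_N\big).$$
It extends to measures $X$ by mollification. For distinct indices $a,b,c$, the field $X=\omega_{bc}e_a+\omega_{ca}e_b+\omega_{ab}e_c$ is divergence-free in $\Omega$.

Let $(\zeta_i)$ be a Whitney partition of unity subordinate to $(B^i)$, and let $\varphi\in C_c^\infty(\Omega;\R^N)$. Apply the inequality to $\zeta_i\varphi$ and to $X$ cut off between $B^i$ and $2B^i$. The Poincar\'e and Hardy inequalities give
$$|\langle X,\zeta_i\varphi\rangle|\leq C|X|(2B^i)\,\|\nabla(\zeta_i\varphi)\|_N\leq C|X|(2B^i)\,\|\nabla\varphi\|_{L^N(\Omega)} .$$
Summing over $i$ concludes the proof.
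\end{proof}

\section{Optimality}\label{s:opt}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
After a translation and a dilation, $B_2\subset\Omega$.

\step{Step 1: The exponent $p=N$.} Let $a>0$ be small and $L=\log(1/a)$. Let $\theta=1$ for $|x|\leq a^{2/3}$ and $\theta=0$ for $|x|\geq a^{1/3}$, with $\theta$ affine in $\log|x|$ in between. Set
$$P(x)=a\theta(x)e_1,\qquad u(x)=\us(x-P(x)).$$
The gradient of $F_{A_j}(x-P(x))$ differs from $\Phi_{A_j}(u)$ by $O(|\nabla P|)$. Hence
$$\D_N(u)\leq C\|\nabla P\|_N\leq CaL^{\frac1N-1}.$$
Given $v\in\V$, there is $P'\in\{0,ae_1\}$ such that $v$ is not of the form $\us(\cdot-P'')$ with $|P''-P'|<a/2$. There are at least $cL$ disjoint annuli $E=B_{2r}\setminus B_r\subset B_1$, with $r\geq a$, on which $u=\us(\cdot-P')$. On each of them, Lemma~\ref{lem:V}(iii) gives $|E|^{-1}\int_E|u-v|\geq ca/r$, and so $\int_E|u-v|^N\geq ca^N$. Therefore
$$d_N(u)\geq caL^{\frac1N}\geq c'\,\D_N(u)\log(2+1/\D_N(u)),$$
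where $\D_N(u)>0$ by Theorem~\ref{thm:rig}.

\step{Step 2: The exponent $p=\infty$.} Let $u=(\cos s,\sin s,0,\dots,0)$ with $s=\eps\log|x|$. The gradient of $\Phi(u)x$ equals $\Phi(u)+O(\eps)$, so $\D_\infty(u)\leq C\eps$. Along a ray, every $v\in\V$ has a limit at the origin, whereas $u$ takes opposite values arbitrarily close to it. So $d_\infty(u)\geq1$.

\step{Step 3: A necessary condition.} Suppose that \eqref{stab} holds for some $p\in[1,\infty]$ and some finite family of entropies, whose matrix we again call $\Phi$. Let $|z|=1$, $h\in C_c^\infty(B_1;z^\perp)$ and $u_t=(z+th)/|z+th|$. Since $u_t=z$ in $\Omega\setminus B_1$, Lemma~\ref{lem:V}(ii) gives $\sup_\Omega|z-v|\leq C\|u_t-v\|_p$ for all $v\in\V$. Thus $\|u_t-z\|_p\leq Cd_p(u_t)$, and letting $t\to0$ we find
\begin{equation}\label{nec}
\|h\|_p\leq C\|\curl(D\Phi(z)h)\|_{W^{-1,p}(\Omega)} .
\end{equation}
This forces \eqref{ell}. Indeed, suppose $D\Phi(z)h_0=a\otimes\nu$ with $h_0,\nu\neq0$. Take $h=\varphi(x)\sin(M\nu\cdot x)h_0$ with $0\neq\varphi\in C_c^\infty(B_1)$. Then $D\Phi(z)h$ is a gradient up to $O(1/M)$, which contradicts \eqref{nec} as $M\to\infty$.

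\step{Step 4: The exponent $p=1$.} For $W\in C_c^\infty(B_1;\R^k)$, define $h\perp z$ by $D\Phi(z)h=\nabla W-\Lambda_z\nabla W$. Then \eqref{nec} would give $\|\nabla W\|_1\leq C\|\Lambda_z\nabla W\|_1$. By Ornstein's non-inequality, in the form of \cite[Theorem 1.3]{KK}, such an estimate holds only if $Y$ is a linear function of $\Lambda_zY$. But $\Lambda_z$ has a nontrivial kernel. This completes (i).

\step{Step 5: Two entropies.} Let $H_j(z)$ be the restriction of $D^2F_j(z)$ to $z^\perp$, for $j=1,2$. If $H_1(z)$ is singular for some $z$, then \eqref{ell} fails. Otherwise, let $z$ maximize $|\nabla F_1|$ on the sphere. The first-order condition gives $\nabla F_1(z)=F_1(z)z$. The second-order condition then gives $|H_1h|^2\leq F_1(z)\,H_1h\cdot h$ for $h\perp z$. So $H_1(z)$ is definite, $H_1^{-1}H_2$ has a real eigenvector, and \eqref{ell} fails again.

Now let $N$ be even. For any symmetric matrices $H_1,H_2$ of odd size $N-1$, some nontrivial combination is singular. So there are unit vectors $h,\nu$ with $H_1h,H_2h\in\R\nu$. They can be chosen semialgebraically in $(H_1,H_2)$, hence smoothly on each stratum of a finite stratification \cite{BCR}. In a local frame of $z^\perp$, Baire's theorem gives an open subset of the sphere on which $(H_1(z),H_2(z))$ stays in one stratum. There we obtain smooth unit fields $h(z),\nu(z)\perp z$.

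Let $z(s)$ be an integral curve of $h$. Define $s(x)$ near $x=0$ by $s=x\cdot\nu(z(s))$, and set $u(x)=z(s(x))$. Then $\nabla s$ is a nonzero multiple of $\nu$. So $\nabla[\nabla F_j(u)]=H_jh\otimes\nabla s$ is symmetric, and both productions vanish. However, $\nabla u$ has rank one, while gradients of elements of $\V$ have rank $0$ or $N-1$. A dilation makes $u$ defined on all of $\Omega$. This proves (ii).

\step{Step 6: Four cubic entropies for $N=3$.} The matrices $M\in\Sym_3$ orthogonal to $A_1,\dots,A_4$ form a space of dimension at least two. The middle eigenvalue of $M+(\tr M)\Id$ is continuous and odd in $M$, so it vanishes for some $M\neq0$ in this space. After scaling, the eigenvalues of $M+(\tr M)\Id$ are $c+\frac12$, $0$, $c-\frac12$, with $|c|\leq\frac12$. Those of $M$ are then $\frac{c+1}2$, $-\frac c2$, $\frac{c-1}2$. Hence
$$M=\tfrac12(h\otimes\tilde h+\tilde h\otimes h)-\tfrac c2\,z\otimes z$$
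for unit vectors with $h,\tilde h\perp z$ and $h\cdot\tilde h=c$. It follows that $H_{A_j}(z)h\cdot\tilde h=\tr(A_jM)=0$ for all $j$. Since $z^\perp$ is a plane, the vectors $H_{A_j}(z)h$ are parallel. So \eqref{ell} fails, and (iii) follows from Step~3.
\end{proof}

\end{document}
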